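\documentclass[preprint,showkeys,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Large-System Limit of Transient Adiabatic Shear Flows --
Real Boundaries, Temperature Orderings, and Local Thermometers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Molecular Dynamics, Sllod, Doll's Tensor, Thermodynamic Limit,
Smooth Particles}

\begin{abstract}
We prove that adiabatic Sllod and Doll's shear flows of three-dimensional
soft spheres have large-system limits at every density, strainrate, and
finite time. Mean kinetic temperatures and stresses converge with errors at
most $C\exp(-cN^{2/9})$. The interior of a wide boundary-driven flow,
started with a linear velocity profile, follows the Sllod motion particle by
particle. For a sufficiently cold cubic crystal we prove both temperature
orderings seen in Hoover and Hoover's simulations. Their smooth-particle
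temperature, with range $h$, has a bias of order at least $h^{-3}$. We
construct one whose bias in the actual sheared fluid falls faster than every
power of $h$. The same construction gives a configurational temperature
which is exact under rigid rotation.
\end{abstract}

\maketitle

\section{Introduction}

Hoover and Hoover\cite{HH} sheared cold cubic crystals of up to 262,144 soft
spheres, without thermostats, until viscous heating produced a dense fluid.
Their pair potential was
\begin{equation}
\phi(r<1)=100(1-r^2)^4 \ . \label{soft}
\end{equation}
With flow along $x$ and the velocity gradient along $y$, the periodic
Doll's\cite{Doll} and Sllod\cite{EM} algorithms gave
$$
T_{yy}>T_{xx}>T_{zz}\ \ \text{[Doll's]}\ ;\qquad
T_{xx}>T_{yy}>T_{zz}\ \ \text{[Sllod]}\ .
$$
Stationary boundary-driven simulations\cite{HHP} had given a third ordering,
$T_{xx}>T_{zz}>T_{yy}$. Hoover and Hoover accepted that adiabatic Sllod is
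Newtonian, but doubted the realism of a flow without walls. They also
proposed a local kinetic temperature based on smooth-particle sums without
self terms, and pointed out that rotation alters the configurational
temperature.

The known exactness results\cite{EM,DT,DJ} show that Sllod trajectories,
with their Lees--Edwards\cite{LE} images, solve Newton's equations. They
concern exactly periodic motions. They do not show that the averages
converge as $N$ grows, or that a system with walls has the same limit. For
that one must exclude the focusing of energy into fast particles, which
could carry the influence of the boundary across the sample.

Such focusing is the central problem of infinite-particle dynamics, studied
by Lanford\cite{Lan} in one dimension, by Fritz and Dobrushin\cite{FD} in
two, and by Caglioti, Marchioro, and Pulvirenti\cite{CMP} in three.
Gallavotti and Presutti\cite{GP} built on that work to prove the finite-time
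equivalence of two kinds of reservoir attached to a finite driven system.
References~\onlinecite{CMP} and \onlinecite{GP} are the closest rigorous
results known to us. They require the energy in a ball of radius $R$ to be
of order $R^3$. In a shear flow it is of order $R^5$, and work is done
throughout the volume.

Here we treat the sheared case. We obtain the large-system limit, with a
rate, and prove its equivalence to boundary-driven flow. Neither result
assumes low density, weak shear, or local equilibrium, and both hold after
the crystal melts. We then use the limit to establish the accuracy of a new
thermometer and, for cold starts, the two orderings. Sec.~II specifies the
flows and Sec.~III the thermometers. Sec.~IV contains the dynamical
estimates and Sec.~V the four theorems. Secs.~VI and VII draw conclusions,
and Sec.~VIII lists what remains unproved.

\section{Shear Flow Algorithms}

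Masses and Boltzmann's constant are unity. The potential $\phi$ can be any
even, nonnegative, three times continuously differentiable function with
$\phi(0)>0$ and $\phi=0$ for $|r|\ge1$. The potential (\ref{soft})
qualifies. We write
$$
\phi_{ij}=\phi(q_i-q_j)\ ;\quad \Phi_i=\sum_{j\ne i}\phi_{ij}\ ;\quad
F_i=-\sum_{j\ne i}\nabla\phi_{ij}\ .
$$
Two particles {\em touch} when their separation is at most one. The number
touching Particle $i$, itself included, is $n_i$.

With $A=\dot\epsilon\,e_xe_y^{\sf T}$ and $\dot\epsilon\ge0$, the adiabatic
equations are
\begin{equation}
\dot q_i=p_i+Aq_i\ ;\quad \dot p_i=F_i-Bp_i\ ;\quad
B=A\ \text{[Sllod]}\ ;\quad B=A^{\sf T}\ \text{[Doll's]}\ . \label{hom}
\end{equation}
A {\em periodic system} of side $L$ has images at $q_i+Le^{At}n$,
$n\in{\mathbb Z}^3$, all with momentum $p_i$. A {\em cluster} is a finite
set of particles obeying (\ref{hom}) in empty space.

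For a boundary-driven flow let $U(y)$ be the intended velocity profile, with
$|U(y)-U(y')|\le\dot\epsilon|y-y'|$. We allow any motion of finitely many
particles, with or without periodic images, which satisfies
\begin{equation}
\dot q_i=p_i+U(y_i)e_x\ ;\quad \dot p_i=F_i+G_i\ ;\quad
|G_i|\le g\,(1+|p_i|+s_i)\ ;\quad s_i\equiv\int_0^t|p_i|\,dt' \label{gen}
\end{equation}
for a fixed constant $g$. Both versions of (\ref{hom}) are special cases. A
Newtonian particle has $G_i=-e_x\,dU(y_i)/dt$. One may add bounded forces,
harmonic tethers to sites moving with the profile, harmonic walls normal to
$y$, and frictional forces $-\zeta p_i$. The friction coefficient can follow
any feedback law so long as it stays bounded. A trapezoidal $U$ gives the
four-chamber geometry of Ref.~\onlinecite{HHP}.

Such a flow has a {\em Newtonian core of radius} $\ell$ if three conditions
hold. The profile is $U=\dot\epsilon y$ in the slab $|y|\le2\ell$. Any
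periods exceed $3\ell$. Particles starting within $\ell$ of the origin feel
no external force while they remain in the slab.

Initial conditions are built on the cubic lattice of sites
$X_i=\rho^{-1/3}i$, $i\in{\mathbb Z}^3$, at any density $\rho$. We take
$q_i(0)=X_i+\xi_i$, where the $\xi_i$ have a common bounded distribution,
symmetric under $\xi\to-\xi$. Each component of $p_i(0)$ is a centered
Gaussian of variance $T_0$. All these variables are independent. A periodic
system uses the $N$ sites of one cell. A boundary-driven system uses $N$
sites, including all those whose particles can start in the core. The
parameters of Ref.~\onlinecite{HH} are $\rho=1$, $\xi=0$, $T_0=0.01$, and
$\dot\epsilon=0.5$.

We fix an arbitrary final time $\tau$. Constants $C$ and $c>0$ may change
from line to line. They depend on $\tau,\phi,\dot\epsilon,g,\rho$ and on
upper bounds for $|\xi|$ and $T_0$, but never on system size.

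\section{Definitions of Temperature}

The reference kinetic temperature is $\langle p_i\otimes p_i\rangle$.
Measuring it requires knowledge of the stream velocity. The instantaneous
temperature of Ref.~\onlinecite{HH} instead subtracts from $v_i=\dot q_i$
the average $\sum_{j\ne i}a_jv_j$, with normalized smooth-particle weights
$a_j$ of range $h$. Suppose that, given the positions, the momenta have mean
zero and are uncorrelated, with temperature $T$. Expanding the square gives
$$
\Big\langle\big(v_{i\alpha}-\sum_j a_jv_{j\alpha}\big)^2\Big\rangle=
T\Big(1+\sum_j a_j^2\Big)
+\delta_{\alpha x}\,\dot\epsilon^2\Big(\sum_j a_j(y_j-y_i)\Big)^2 .
$$
The first factor is familiar in regression\cite{GSJ}. With $n$ neighbors,
$\sum a_j^2\ge1/n$. Thus omitting the self terms does not give the exact
equilibrium temperature claimed in Ref.~\onlinecite{HH}. For Lucy's weight,
replacing sums by integrals estimates the relative excess as
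$455/(176\pi\rho h^3)$, or three percent at $\rho=1$, $h=3$. In a sheared
fluid the momenta are also correlated, so that this formula no longer
determines the bias.

Our replacement combines three known devices: moving least
squares\cite{LS}, products of differences from distinct
neighbors\cite{LCL}, and weights vanishing at or near their center\cite{DB}.
Choose nonnegative, nonzero, infinitely differentiable radial weights $w_1$
and $w_2$, supported in the shells $\frac14\le|r|\le\frac12$ and
$\frac34\le|r|\le1$. For a center $r$ and for $a=1,2$ define
$$
\psi_j=\Big(1,\frac{q_j-r}{h}\Big)^{\sf T} ;\quad
w_{aj}=w_a\Big(\frac{q_j-r}{h}\Big)\ ;\quad
M_a=\sum_jw_{aj}\psi_j\psi_j^{\sf T}\ ;
$$
$$
c_{aj}(r)=\Theta(\det M_a)\,w_{aj}\,(1,0,0,0)M_a^{-1}\psi_j\ .
$$
The smooth switch $\Theta$ is zero below a small fixed positive threshold
and one above twice that threshold. It discards degenerate shells. Writing
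$\Theta_a=\Theta(\det M_a)$, the definition of $M_a$ gives
$\sum_jc_{aj}=\Theta_a$ and $\sum_jc_{aj}(q_j-r)=0$. Therefore the
difference
$$
(D_av)_i\equiv\sum_jc_{aj}(q_i)\,(v_i-v_j)
$$
vanishes whenever $v$ is an affine function of position. We define the
{\em two-shell temperature} by
\begin{equation}
\theta_i=(D_1v)_i\otimes(D_2v)_i\ . \label{theta}
\end{equation}
It is unchanged by adding any uniform translation, rotation, shear, or
dilation to the velocities.

Suppose the velocities, given the positions, are uncorrelated and have an
affine mean. The two factors in (\ref{theta}) share only Particle $i$, so
the mean of $\theta_i$ is exactly $\Theta_1\Theta_2\,{\rm Cov}(v_i)$,
whatever the neighbors' temperatures. Theorem 3 treats the correlated
velocities of the true flow.

Now consider rotation. Let $\Phi$ be the total potential energy, including a
smooth container potential growing as a polynomial of degree greater than
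two, and let $F_i=-\nabla_i\Phi$. In rigidly rotating equilibrium the
positions have density proportional to $e^{-\Psi/T}$, where
$\Psi=\Phi+\sum u(q_j)$ and $u=-\omega^2(x^2+y^2)/2$. For a vector field $Y$
on configuration space, integration by parts gives the usual
identity\cite{JAE}
$$
\langle Y\cdot\nabla\Psi\rangle=T\langle\nabla\cdot Y\rangle\ .
$$
Moving only Particle $i$, along $\nabla_i[\Phi-u(q_i)]$, gives
$$
\langle F_i^2\rangle=T\langle\nabla_i^2\Phi\rangle
+2T\omega^2+\omega^4\langle x_i^2+y_i^2\rangle\ .
$$
The last term is the effect found in Ref.~\onlinecite{HH}. At positive
temperature there is also one of order $\omega^2$.

Both can be removed. Let $c_j=c_{1j}(q_i)$ and choose
$Y=\sum_jc_jF_{i\alpha}(\partial_{j\alpha}-\partial_{i\alpha})$. Then
$Y\cdot\nabla\sum u=-F_{i\alpha}(D_1\partial_\alpha u)_i=0$, because
$\partial_\alpha u$ is affine. What remains is
\begin{equation}
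\big\langle F_{i\alpha}\,(D_1F_\alpha)_i\big\rangle=
T\,\Big\langle\sum_j(\partial_{j\alpha}-\partial_{i\alpha})
(c_jF_{i\alpha})\Big\rangle\ . \label{conf}
\end{equation}
This local relation holds for every $N$, $h$, and direction $\alpha$. It
needs neither the rate nor the axis of rotation. It holds for any quadratic
$u$, so uniform gravity drops out too.

\section{Bounds on Speeds and on Boundary Influence}

Call an initial state {\em $b$-regular} if all $|p_i|\le b$ and
$$
\sum_{|q_i-\mu|\le R}(1+p_i^2+\Phi_i)\le E_0R^3
\qquad\text{for all points $\mu$ and all $R\ge b$}\ .
$$
Images are included in such sums. Deleting particles preserves regularity.
For a suitable constant $E_0$, and for $b\ge1$ less than a third of any
period,
\begin{equation}
{\rm Prob}(\text{not $b$-regular})\le CNe^{-cb^2}\ . \label{prob}
\end{equation}
The condition on $|p_i|$ is a Gaussian tail bound. For the energy condition,
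note that initially $\Phi_i\le C$ and at most $Cb^3$ particles lie within
$b$ of a given one. Since $\langle e^{p^2/4T_0}\rangle=2^{3/2}$, Markov's
inequality shows that their $\sum p_j^2$ exceeds a suitable multiple of
$b^3$ with probability at most $e^{-b^3}$. The particles in any ball of
radius $R\ge b$ are covered by $C(R/b)^3$ such groups. This proves
(\ref{prob}).

We use the comoving coordinates $Q_i=q_i-tU(y_i)e_x$ and set
$\kappa=1+\dot\epsilon\tau$. The map $q\mapsto Q$ and its inverse stretch
distances by at most $\kappa$, and $|\dot Q_i|\le\kappa|p_i|$.

\medskip\noindent
{\bf Lemma 1.} {\em For all sufficiently large $b$, every solution of
(\ref{gen}) with a $b$-regular start satisfies, for $t\le\tau$ and all $i$,}
$$
|p_i|\le Cb\ ;\quad |Q_i(t)-Q_i(0)|\le Cb\ ;\quad n_i\le Cb^{3/2}\ .
$$

The weighted energy used below follows Ref.~\onlinecite{FD}. The idea of
averaging the work on a fast particle over short time windows is from
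Ref.~\onlinecite{CMP}. We give the whole argument, since those papers do
not cover (\ref{gen}).

\medskip\noindent
{\em Step 1: local energy.} For $R\ge1$ define
$$
W=\sum_i\chi_i\Big(1+\tfrac12p_i^2+\tfrac12\Phi_i+s_i^2\Big)\ ;\quad
\chi_i=e^{-|Q_i-\mu|/R}\ .
$$
Divide physical space into equal cubes so small that
$\phi_{ij}\ge\phi(0)/2$ for two particles in one cube. Let $m_k$ be the
occupation of Cube $k$ and $\bar\chi_k$ the weight at its center. Each of
its particles has $\Phi_i\ge(m_k-1)\phi(0)/2$. Each cube interacts with a
bounded number of others, all with comparable weights. Using
$2m_km_l\le m_k^2+m_l^2$, we find
\begin{equation}
\sum_i\chi_in_i\le C\sum_k\bar\chi_km_k^2\le CW\ . \label{pairs}
\end{equation}
For touching particles $\dot q_i-\dot q_j$ differs from $p_i-p_j$ by at most
$\dot\epsilon$. Hence
$$
\frac{d}{dt}\,\frac{p_i^2+\Phi_i}{2}=p_i\cdot G_i
-\frac12\sum_j\nabla\phi_{ij}\cdot(p_i+p_j)+O(n_i)\ .
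$$
In the weighted sum the middle term becomes
$-\frac14\sum_{i,j}(\chi_i-\chi_j)\nabla\phi_{ij}\cdot(p_i+p_j)$. For
touching pairs $|\chi_i-\chi_j|\le C\chi_i/R$. Also
$|\dot\chi_i|\le\kappa\chi_i|p_i|/R$. With (\ref{pairs}) and the bound on
$G_i$, these facts give
\begin{equation}
\dot W\le C\Big(1+\frac{\max_j|p_j|}{R}\Big)W\ . \label{energy}
\end{equation}
For $R\ge b$, regularity gives $W(0)\le CR^3$.

\medskip\noindent
{\em Step 2: the first fast particle.} Let $\lambda\ge3$ be a constant to be
chosen. In Steps 2 and 3 the constants $C$ do not depend on $\lambda$,
although the required size of $b$ does. Suppose that some $|p_i|$ reaches
$\lambda be^{\lambda t}$, for the first time at $t_*\le\tau$. Put
$$
R=be^{\lambda t_*}\ ;\quad V=\lambda R\ .
$$
Then $\int_0^{t_*}\max|p_j|\,dt\le R$. By (\ref{energy}), $W\le CR^3$ for
all $\mu$ and all $t\le t_*$. By (\ref{pairs}), every particle then has
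\begin{equation}
n_j\le CR^{3/2}\ ;\quad |\dot p_j|\le C(R^{3/2}+V)\le CR^{3/2}\ ,
\label{force}
\end{equation}
where we have taken $b\ge\lambda^2$.

Let $S$ be the set of particles that touch $i$ before $t_*$. Their comoving
positions stay within $\kappa(2R+1)$ of $\mu=Q_i(0)$. Their weights are
therefore bounded below, and at every time up to $t_*$,
\begin{equation}
\sum_{j\in S}\big(p_j^2+|\dot p_j|\big)\le CR^3\ . \label{sums}
\end{equation}

Let $J$ be the interval from the last earlier time at which $|p_i|=V/2$ up
to $t_*$. Since $|p_i(t)|\le Ve^{-\lambda(t_*-t)}$, its length is at most
$1/\lambda$. Integrate over $J$ the identity
$$
\frac{d}{dt}\Big(\frac{p_i^2}{2}+\Phi_i\Big)=
p_i\cdot G_i-\sum_j\nabla\phi_{ij}\cdot p_j+O(n_i)\ .
$$
Using $|p_i\cdot G_i|\le CV^2$ and $0\le\Phi_i\le CR^{3/2}$, we obtain
\begin{equation}
\tfrac38V^2\le CR^{3/2}+CV^2/\lambda+C\int_J\Pi\,dt\ ;\quad
\Pi\equiv\sum_{j\ne i,\ j\ {\rm touches}\ i}|p_j|\ . \label{gain}
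\end{equation}

\medskip\noindent
{\em Step 3: the work done on it.} Set $\Delta=R^{-2/3}$. We claim that
$\int_I\Pi\,dt\le CR^2\Delta$ for each window $I\subset J$ of length at most
$\Delta$. By (\ref{force}), no momentum changes during $I$ by more than
$CR^{5/6}\le V/100$. Let $\hat p_j=\max_I|p_j|$, and consider the particles
that touch $i$ during $I$.

Those with $\hat p_j>V/8$ have $|p_j|\ge V/10$ throughout $I$. By
(\ref{sums}) their part of $\Pi$ is at most $10\sum p_j^2/V\le CR^2$.

Each of the others touches $i$ only briefly. Let $\nu$ be the direction of
$p_i$ at the start $t_0$ of the window. Then $\nu\cdot(p_i-p_j)\ge V/3$ on
$I$. For large $b$ we also have
$|U(y_i)-U(y_j)|\le\dot\epsilon(1+2V\Delta)\le V/12$. Thus
$\nu\cdot(q_i-q_j)$ grows at a rate of at least $V/4$, and the contact lasts
at most $8/V$. It remains to bound $\sum\hat p_j$ for these particles.

If $\hat p_j>1/\Delta$, then either $|p_j(t_0)|$ or
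$\int_I|\dot p_j|\,dt$ is at least $\hat p_j/2$. In both cases
$$
\hat p_j\le4\Delta\,p_j(t_0)^2+2\int_I|\dot p_j|\,dt\ .
$$
By (\ref{sums}) these terms add up to at most $CR^3\Delta=CR^{7/3}$.

If $\hat p_j\le1/\Delta$, then $Q_j(t_0)$ is within $2\kappa$ of the curve
traced by $Q_i$ during $I$. That curve has length at most
$\kappa\lambda R^{1/3}$. At time $t_0$ these particles therefore occupy at
most $C\lambda R^{1/3}$ cubes, all with weights bounded below. By Schwarz'
inequality and (\ref{pairs}) they number at most
$C(\lambda R^{1/3}R^3)^{1/2}$. Their $\hat p_j$ add up to at most
$C\lambda^{1/2}R^{7/3}$.

Multiplying the two sums by $8/V$ gives at most $CR^{4/3}=CR^2\Delta$, as
claimed. Summing over windows gives $\int_J\Pi\,dt\le CR^2$. Now
(\ref{gain}) reads $\frac38\lambda^2\le C(1+\lambda)$, which is false for a
large enough constant $\lambda$. With that choice all
$|p_i|<\lambda be^{\lambda\tau}$. The displacement bound follows by
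integration. The bound on $n_i$ follows from (\ref{pairs}) and
(\ref{energy}) with $R=be^{\lambda\tau}$. $\Box$

\medskip
The speed bound limits how far an influence can travel. The iteration in the
next proof is standard in this subject\cite{Lan,CMP,BCDM}.

\medskip\noindent
{\bf Lemma 2.} {\em Let $\ell$ be sufficiently large. Suppose that two
solutions of (\ref{gen}) have $\ell^{1/3}$-regular initial states which
coincide in a ball of radius $\ell$. Suppose that in both the particles
starting in this ball obey (\ref{hom}), with the same $B$. Then for
particles starting within $\ell/2$ of the center, the differences between
the solutions satisfy}
$$
|\delta q_i|+|\delta p_i|\le\exp(-\ell^{2/3})\qquad(t\le\tau)\ .
$$

By Lemma 1, particles that ever touch start within $r_0=C\ell^{1/3}$ of each
other. Let $K$ be the integer part of $\ell/2r_0$. For $0\le k\le K$ let
$d_k(t)$ be the largest $|\delta q_i(t)|$ among particles starting within
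$\ell/2+kr_0$ of the center. Lemma 1 gives $d_K\le Cr_0$. For a particle
counted in $d_k$, with $k<K$, it also gives
$|\delta F_i|\le C\ell^{1/2}d_{k+1}$. The differences start from zero and
obey
$$
\delta\dot q_i=\delta p_i+A\,\delta q_i\ ;\quad
\delta\dot p_i=\delta F_i-B\,\delta p_i\ .
$$
Variation of constants yields
$$
|\delta p_i(t)|\le C\ell^{1/2}\int_0^td_{k+1}(s)\,ds\ ;\quad
d_k(t)\le C\ell^{1/2}\int_0^t(t-s)\,d_{k+1}(s)\,ds\ .
$$
Iteration gives $d_k\le Cr_0(C\ell^{1/2}\tau^2)^{K-k}/(2K-2k)!$. Because
$K\ge c\ell^{2/3}$, both $d_0$ and $d_1$ are at most
$\exp(-c\ell^{2/3}\ln\ell)$. The lemma follows. $\Box$

\medskip
A {\em local observable} $f_i$ of range $h\ge1$ is a function of the momenta
and relative positions of the particles within $h$ of Particle $i$. It must
be continuously differentiable, also when particles enter or leave that
range. It and its first derivatives must be bounded by a constant times a
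fixed power of
$$
h+\sum_{|q_j-q_i|\le h}(1+p_j^2)\ .
$$
Examples are the components of $p_i\otimes p_i$, of the virial, and of
$\theta_i$, as well as the numerator and denominator of the configurational
temperature. From here on constants may depend on the polynomial bound.

Let $f_i^\ell$ be the value computed in the cluster of particles that start
within $\ell$ of $X_i$. We write ${\cal E}(\ell)$ for any bound of the form
$C\exp(-c\ell^{2/3})$.

\medskip\noindent
{\bf Lemma 3.} {\em There is a constant $C_1\ge4\kappa$ such that, for
$\ell\ge C_1h$ and $t\le\tau$,
$$
\big\langle(f_i-f_i^\ell)^2\big\rangle^{1/2}\le{\cal E}(\ell)\ .
$$
Here $f_i$ is computed in any larger cluster of the same kind about $X_i$,
or in any periodic system with $L\ge3\ell$. The constants are independent of
$h$.}

First let the larger system be a cluster of radius at most $2\ell$, or a
periodic system with $L=3\ell$. It has at most $C\ell^3$ particles. By
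(\ref{prob}) it is $\ell^{1/3}$-regular except with probability
${\cal E}(\ell)$.

When it is regular, every particle within $h$ of $i$, in either system,
started within $\kappa h+C\ell^{1/3}\le\ell/2$ of $X_i$. Lemma 2 then bounds
$|f_i-f_i^\ell|$ by a power of $\ell$ times $\exp(-\ell^{2/3})$. Whether or
not it is regular, the boundedness of the pair force gives
$|p_j(t)|\le C(|p_j(0)|+\ell^3)$. All moments of $f_i$ and $f_i^\ell$ are
thus polynomially bounded in $\ell$. By Schwarz' inequality the irregular
states contribute ${\cal E}(\ell)$.

For the general case insert clusters of radii $2\ell,4\ell,\dots$, ending at
radius $L/3$ for a periodic system. The errors add up to
${\cal E}(\ell)$. $\Box$

\section{Large Systems and Results}

The first result concerns number-dependence.

\medskip\noindent
{\bf Theorem 1.} {\em For either algorithm and any local observable there is
a function $f_\infty(t)$ such that the periodic average
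$\bar f=N^{-1}\sum f_i$ satisfies, for large $N$ and all $t\le\tau$,}
$$
|\langle\bar f\rangle-f_\infty(t)|\le Ce^{-cN^{2/9}}\ ;\qquad
{\rm Var}\,\bar f\le C/N\ .
$$

By Lemma 3 the means $\langle f_0^\ell\rangle$ converge as $\ell\to\infty$.
Call the limit $f_\infty$. Translating the initial state by $X_j$ translates
the solution of (\ref{hom}) by $e^{At}X_j$, so all particles of a periodic
system are statistically equivalent. Lemma 3 with $\ell=L/3$ gives the first
bound.

If two sites are a large periodic distance $r$ apart, their clusters of
radius $r/3$ use disjoint initial data and are independent. Hence
$|{\rm Cov}(f_i,f_j)|\le{\cal E}(r)$. Lemma 3 at a fixed $\ell$ bounds the
remaining covariances uniformly in $N$. Summing over pairs gives the second
bound. $\Box$

\medskip
We write $T^\infty(t)$ for the limit of $\langle p_i\otimes p_i\rangle$.
Simulations often remove the initial mean momentum $\bar p$. This subtracts
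$e^{-Bt}\bar p$ from every later momentum and leaves the relative motion
unchanged. It lowers the mean temperature tensor by exactly
$(T_0/N)\,e^{-Bt}e^{-B^{\sf T}t}$. By Theorem 1, this term and its kinetic
contribution to the pressure are the only power-law size corrections to the
two mean tensors.

Next we add boundaries.

\medskip\noindent
{\bf Theorem 2.} {\em Let a boundary-driven flow (\ref{gen}) of $N$
particles have a Newtonian core of large radius $\ell$. Compare it with a
periodic Sllod system, $3\ell\le L\le4\ell$, having the same initial data in
the core. Except with probability $CN\exp(-c\ell^{2/3})$, all particles
starting within $\ell/2$ of the origin have the same positions and momenta
in the two flows, to within $\exp(-\ell^{2/3})$, for all $t\le\tau$.

If $\ell\to\infty$ with $\ln N=o(\ell^{2/3})$, the average of any local
observable over the particles with $|X_i|\le\ell/4$ converges in probability
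to the Sllod value $f_\infty(t)$.}

By (\ref{prob}) both systems are $\ell^{1/3}$-regular outside an event of
the stated probability. By Lemma 1 the core particles then move at most
$C\ell^{1/3}$ in the $y$ direction, so they never leave the slab. Newton's
equations there, written for $p_i=v_i-Aq_i$, are (\ref{hom}) with $B=A$.
Lemma 2 gives the first statement.

As in Lemma 3, the two averages over $|X_i|\le\ell/4$ then differ by
${\cal E}(\ell)$. The covariance estimate of Theorem 1 shows that the
periodic average has variance $O(\ell^{-3})$. Its mean tends to
$f_\infty(t)$, which gives the second statement. $\Box$

\medskip
The exceptional event depends only on the initial data. The agreement
therefore holds simultaneously for every boundary force allowed by
(\ref{gen}).

We now apply the two-shell thermometer to the true flow, whose velocity
correlations are unknown.

\medskip\noindent
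{\bf Theorem 3.} {\em For either algorithm and every $k$ there is a constant
$C^{(k)}$ such that, for large $h$, all periodic systems with $L\ge3C_1h$
satisfy}
$$
|\langle\theta_i(t)\rangle-T^\infty(t)|\le C^{(k)}h^{-k}
\qquad(t\le\tau)\ .
$$

The polynomial bounds on $\theta_i$ are uniform in $h$. By Lemma 3 it is
enough to take $i=0$ and $3C_1h\le L\le4C_1h$. Put $\ell=h/(20\kappa)$. All
quantities below have moments polynomially bounded in $h$. Initial states
that are not $\ell^{1/3}$-regular therefore affect their means only by
${\cal E}(h)$.

Define the fitted momentum fields and their means,
$$
\pi_a(r)=\sum_jc_{aj}(r)\,p_j\ ;\quad m_a(r)=\langle\pi_a(r)\rangle\ .
$$
For a regular start each particle stays within $Ch^{1/3}$ of its sheared
site $e^{At}X_j$. Comparing sums with integrals shows that $M_a/h^3$ equals
a fixed positive-definite matrix plus $O(h^{-2/3})$, uniformly in $r$. Thus
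$\Theta_a=1$, and since $D_a$ removes the field $Aq$,
$$
\theta_0=[p_0-\pi_1(q_0)]\otimes[p_0-\pi_2(q_0)]\ .
$$

The $k$th derivatives of $c_{aj}(r)$ are $O(h^{-3-k})$. There are $O(h^3)$
contributing particles, each with $|p_j|\le Ch^{1/3}$. So the $k$th
derivatives of $m_a$ are $O(h^{1/3-k})$. Translation symmetry makes $m_a$
periodic on the sheared lattice, whose cell has bounded diameter. The
symmetry $(q,p)\to(-q,-p)$ makes it odd. Hence $m_a$ and all its derivatives
have zero cell average. A periodic function with zero average is bounded by
the cell diameter times its largest gradient. Applying this $k$ times gives
\begin{equation}
\sup_r|m_a(r)|=O(h^{1/3-k})\qquad\text{for every }k\ . \label{flat}
\end{equation}

It remains to separate Particle 0 from the shells. Let $Z_a$ be the set of
labels whose sheared sites lie within $h/16$ of Shell $a$, centered at the
origin. For a regular start $|q_0|\le h^{1/2}$, and for $|r|\le h^{1/2}$
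only labels in $Z_a$ contribute to $\pi_a(r)$. The unsheared sites of
$\{0\}$, $Z_1$, and $Z_2$ are at least $h/(8\kappa)$ apart. For large $h$
this exceeds $2\ell+2\sup|\xi|$.

Replace each trajectory in these three sets by that particle's trajectory in
its own cluster of radius $\ell$. By Lemma 2 this changes
$\langle\theta_0\rangle$, and $m_a(r)$ for $|r|\le h^{1/2}$, by
${\cal E}(h)$. The three replaced sets are independent. Averaging over the
two shells with Particle 0 fixed gives
$$
\langle\theta_0\rangle=
\big\langle[p_0-m_1(q_0)]\otimes[p_0-m_2(q_0)]\big\rangle+O({\cal E}(h))\ ,
$$
where $(q_0,p_0)$ is now the cluster trajectory. Equation (\ref{flat}) and
Lemma 3 complete the proof. $\Box$

\medskip
Finally we compute $T^\infty$ for a cold start. The strain
$\gamma=\dot\epsilon t$ need not be small.

\medskip\noindent
{\bf Theorem 4.} {\em Take the potential (\ref{soft}), $\rho=1$, $\xi=0$,
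and any $\dot\epsilon>0$. As $T_0\to0$, uniformly for $t\le\tau$,
\begin{align*}
T^\infty_{zz}&=T_0-19200\,T_0^2t^4+o(T_0^2)&&\text{\rm [both]}\ ;\\
T^\infty_{yy}&=T_0+o(T_0^2)&&\text{\rm [Sllod]}\ ;\\
T^\infty_{xx}&=T^\infty_{zz}+3200\,T_0^2t^4\gamma^2
\Big(1-\frac{\gamma^2}{8}+\frac{\gamma^4}{90}\Big)+o(T_0^2)
&&\text{\rm [Doll's]}\ .
\end{align*}
The remaining diagonal component, $xx$ for Sllod and $yy$ for Doll's, is
$T_0(1+\gamma^2)+o(T_0)$. Consequently, for any $0<t_1<\tau$ and all
sufficiently small $T_0>0$,
$$
T^\infty_{xx}>T^\infty_{yy}>T^\infty_{zz}\ \ \text{\rm [Sllod]}\ ;\qquad
T^\infty_{yy}>T^\infty_{xx}>T^\infty_{zz}\ \ \text{\rm [Doll's]}
$$
throughout $t_1\le t\le\tau$.}

Put $\sigma=T_0^{1/2}$ and $\Lambda=\ln^2(1/\sigma)$. Let
$\tilde O(\sigma^a)$ denote a bound by $C\sigma^a$ times a power of
$\Lambda$. The constants of Lemma 3 are uniform for $T_0\le1$. We can
therefore use the cluster of radius $\Lambda$ about the origin, with an
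error smaller than every power of $\sigma$. To the same accuracy we can
impose, or later drop, the condition that all $|p_j(0)|\le\Lambda\sigma$.

Sheared sites differ by vectors $(n_x+\gamma n_y,n_y,n_z)$, with integer
$n\ne0$, and these have length at least one. So long as all
$|p_j|\le2\kappa\Lambda\sigma$, the displacements from the sites are
$\tilde O(\sigma)$ and the forces from (\ref{soft}) are
$\tilde O(\sigma^3)$. The force-free momenta are at most
$\kappa\Lambda\sigma$, so for small $\sigma$ the assumed bound is never
reached. Momenta and displacements thus equal their force-free values up to
$\tilde O(\sigma^3)$. This gives the component $T_0(1+\gamma^2)+o(T_0)$.

For the other two directions $\dot p_\alpha=F_\alpha$, so that
\begin{equation}
T^\infty_{\alpha\alpha}=T_0+2\int_0^t
\langle p_{0\alpha}(0)F_{0\alpha}(s)\rangle\,ds+\tilde O(\sigma^6)\ .
\label{pert}
\end{equation}
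Only the sites $\pm e_x$, $\pm e_z$, and $(n_x,\pm1,0)$ can supply a force.
The last group requires $|n_x\pm\dot\epsilon s|=\tilde O(\sigma^{1/2})$.
This holds for a total time $\tilde O(\sigma^{1/2})$, so that group
contributes $\tilde O(\sigma^{9/2})=o(T_0^2)$ to (\ref{pert}).

Let $\eta_j$ be the force-free displacements. They are Gaussian and are
independent for different particles. For $\alpha=x$ or $z$, the neighbors at
$\pm e_\alpha$ exert the force
$$
-6400\Big([\eta_{0\alpha}-\eta_{+\alpha}]_+^3
-[\eta_{-\alpha}-\eta_{0\alpha}]_+^3\Big)e_\alpha+\tilde O(\sigma^4)\ ,
$$
where $[\ ]_+$ is the positive part. There is no $y$ component at leading
order, which gives the Sllod $T_{yy}$. For jointly Gaussian centered
variables,
$\langle Y[Z]_+^3\rangle=\frac32\langle YZ\rangle\langle Z^2\rangle$. The
leading part of the integrand in (\ref{pert}) is therefore
$$
-38400\,\langle p_{0\alpha}(0)\eta_{0\alpha}(s)\rangle\,
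\langle\eta_{0\alpha}(s)^2\rangle\ .
$$
For $\alpha=z$ we have $\eta_z=sp_z(0)$, and the product of averages is
$T_0^2s^3$. For Doll's $x$ component, with $\gamma_s=\dot\epsilon s$,
$$
\eta_x=s\,(1-\gamma_s^2/6)\,p_x(0)+s\,(\gamma_s/2)\,p_y(0)\ ,
$$
and the product is
$T_0^2s^3(1-\gamma_s^2/4+\gamma_s^4/24-\gamma_s^6/216)$. Integration gives
the stated expansions. The orderings follow because
$1-\gamma^2/8+\gamma^4/90\ge83/128$ for every $\gamma$. $\Box$

\medskip
By Theorem 1 the same orderings hold for the mean temperatures of all
sufficiently large periodic systems. By Theorem 2 the Sllod ordering holds
in the core of a wide boundary-driven flow with the same cold start. In
particular, the two algorithms have different limits, and the boundaries
select the Sllod one.

\section{Nonequilibrium Constitutive Relations}

Hoover and Hoover asked which variable distinguishes stationary
boundary-driven flow from homogeneous flow. Theorem 2 shows that for the
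corresponding transient flows no such variable is needed. At a fixed time,
the limiting stress and temperature in the core depend only on the
potential, the initial ensemble, and the strainrate. Tether stiffness, wall
temperature, and the thermostat law all drop out.

Convergence in Theorem 1 is uniform in time, so the integrated energy
balance of the periodic system passes to the limit:
$$
\rho\,[e_\infty(t)-e_\infty(0)]
=-\dot\epsilon\int_0^tP^\infty_{xy}(s)\,ds\ ,
$$
where $e$ is the internal energy per particle. The core retains all the work
done on it, even when the walls are cooled.

This does not conflict with the stationary ordering $T_{xx}>T_{zz}>T_{yy}$
of Ref.~\onlinecite{HHP}. A stationary state is reached by taking
$t\to\infty$ at fixed width, and in it all the work leaves as heat. Our
limit takes the width to infinity first. Any fixed departure of the core
from the Sllod values requires a time that diverges with the width.

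\section{Summary}

For bounded repulsive potentials in three dimensions, adiabatic shear has a
well-defined large-system limit at every density, strainrate, and finite
time. Apart from an explicit center-of-mass term, size corrections to the
mean kinetic temperature and stress are smaller than every power of $1/N$.
Fluctuations are at most of order $N^{-1/2}$. The Sllod limit is also the
interior limit of Newtonian flow between moving, cooled boundaries.

Both simulated temperature orderings hold rigorously for sufficiently cold
starts, up to any prescribed strain. The two-shell temperature
(\ref{theta}) recovers the kinetic temperature of the sheared fluid without
knowledge of the stream velocity, with a bias smaller than every power of
$1/h$. Relation (\ref{conf}) removes the rotational contribution from the
equilibrium configurational temperature.

\section{What remains?}

Theorems 1--3 include the melted fluid, but Theorem 4 does not. Its
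expansion requires $19200\,T_0t^4\ll1$, and the smaller temperature
difference comes from contacts in the crystal. The orderings at $T_0=0.01$
and $t\simeq10$ remain numerical findings, as do the orderings of the normal
stresses.

Our constants grow rapidly with $\tau$. They give no usable error bar at a
particular $N$ or $h$, and no information about stationary states.
Condition (\ref{gen}) excludes the quartic tethers of
Ref.~\onlinecite{HHP}, and it includes a Gaussian thermostat only while the
friction coefficient stays bounded. Singular pair potentials are also
outside the present proof. Individual values of $\theta_i$ can be negative,
and a practical choice of $h$ would have to be settled by simulation.

\end{document}
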